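# A Critical Angle for the Pinning of a Drop at a Reentrant Corner

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shape of a liquid drop pinned along a planar corner of opening $\alpha>\pi$ is determined rigorously, without assuming that its surface is a graph. However small its volume, the drop overhangs the dry wedge, and its contact angle tends to $180^\circ$ at the vertex. For $\alpha\ge 3\pi/2$ there is no pinned equilibrium. This threshold is sharp: a polygon carries a pinned drop if and only if all its angles are less than $3\pi/2$. For nearly flat drops the overhang approaches an explicit universal minimal surface, whose size is found with its exact prefactor.

**PACS**: 68.03.Cd

## 1 Introduction

A drop held by a pinned contact line has a surface of constant mean curvature, and a corner in the line forces a singularity on that surface. Popov and Witten [1] studied this singularity by formal expansion for a wetted sector of opening $\alpha<\pi$. At distance $r$ from the vertex they found a height of order $r^2$ for acute sectors, and of order $r^{\pi/\alpha}$, with an undetermined amplitude, for obtuse ones. They left the case $\alpha>\pi$ open, guessing that the height grows as a power of $r$ smaller than one.

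A height function over the wetted region cannot describe this case. Lancaster [2] showed that the Dirichlet problem with zero data and mean curvature of one sign has no solution at a reentrant corner. Graphs that jump at the vertex are well studied [3–5], but they contain a vertical segment, which a free drop has nothing to support. For conformally parametrized surfaces, Dziuk [6] obtained corner expansions that give a limiting tangent plane. De Coninck *et al.* [7] argued on physical grounds that corners are incompatible with contact angles strictly between $0$ and $\pi$. Related questions about corners arise in the obstacle problem [8]. These works do not decide which reentrant corners can hold a drop, or find the size and form of its overhang.

Here we answer both questions. Near the vertex the surface turns over and becomes a graph over the *dry* wedge, and this produces a new characteristic angle, $3\pi/2$. No assumption is made on the regularity, topology or area of the surface near the vertex. The minimal surface that describes the overhang belongs to Bour's classical family [9]. Closely related surfaces, with the same growth exponent $\pi/\alpha$, appear in the work of Lundberg and Weitsman [10, 11]. Comparison with the dilates of a minimal surface is also a standard device [12]; see [13] for the minimizing property of half of Enneper's surface. What we add is the proof that this surface governs the drop, and the determination of its scale.

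The next section treats the vertex of an arbitrary drop, then existence, and then nearly flat drops. The discussion concerns curvature and physical consequences. Two technical steps are proved in the Appendix.

## 2 Calculation

**Boundary problem.** Let $\Omega$ be the interior of a simple polygon in the plane $z=0$. Gravity is neglected, and $\kappa=\Delta p/\sigma>0$ is the ratio of excess pressure to surface tension. By mean curvature we mean the sum of the principal curvatures, taken positive for a ball of liquid.

A *pinned drop* is a bounded open set $D\subset\{z>0\}$ with the following properties:

- Its free surface $S=\partial D\cap\{z>0\}$ is smooth and embedded, has $D$ on one side, and has mean curvature $\kappa$.
- $\overline D\cap\{z=0\}=\overline\Omega$ and $\overline S\cap\{z=0\}=\partial\Omega$.
- Away from the vertices, $\overline S$ is a smooth surface with boundary $\partial\Omega$.

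Put a reentrant vertex at the origin, write $X=(x,y,z)$, and use cylindrical coordinates $(r,\phi,z)$. Near the vertex $\Omega$ is the wet sector $W=\{|\phi|<\alpha/2\}$. The dry wedge is $W'=\{|\psi|<\beta/2\}$, where $\psi=\pi-\phi$ and $\beta=2\pi-\alpha$. We set
$$a=\pi/\alpha<1,\qquad \nu=\pi/\beta>1,\qquad \mu=\min(2,\,3\nu-2).$$

We shall prove three statements.

1. *If $\alpha\ge3\pi/2$, there is no pinned drop for any $\kappa>0$. If $\pi<\alpha<3\pi/2$, then near the vertex every pinned drop fills the half-space except for a layer $0<z\le u(r,\psi)$ over $W'$. For some $C\ge0$ and $\delta>0$,*
$$u=Cr^\nu\cos\nu\psi+\frac{\kappa r^2}{4}\left(1-\frac{\cos2\psi}{\cos\beta}\right)+\frac{C^3\nu^3}{4(2\nu-1)}\,r^{3\nu-2}\cos\nu\psi+O(r^{\mu+\delta}).\tag{1}$$

2. *If all angles of $\Omega$ are less than $3\pi/2$, there is a pinned drop for every sufficiently small $\kappa$. These drops lie in a fixed bounded set.*

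3. *Take any pinned drops over $\Omega$ that stay in a bounded set as $\kappa\to0$. Near a reentrant vertex they approach the surface (9), in the sense of (13), dilated by the factor*
$$\ell=\left(\frac{\pi}{2\alpha}\right)^{\pi/(\alpha-\pi)}(\kappa K)^{\alpha/(\alpha-\pi)}.\tag{2}$$
*Here $K>0$, defined in (8), depends only on $\Omega$ and the vertex. The amplitude in (1) obeys*
$$C^{\beta}\,(\kappa K)^{\alpha}\longrightarrow\left(\frac{4\alpha\beta}{\pi^2}\right)^{\pi}.\tag{3}$$

Besides standard elliptic estimates [14], we use three tools. Below, $c$ denotes positive constants that may change from line to line.

The first tool is the *touching principle*. If one smooth region lies inside another and their boundaries touch, the mean curvature of the inner one at that point is at least that of the outer one.

The second is the first variation formula
$$\int_S\operatorname{div}_SY=\kappa\int_SY\cdot N+\int_{\partial S}Y\cdot n,\tag{4}$$
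where $N$ is the outward unit normal and $n$ is the outward unit conormal.

The third is the theory of Allard [15, 16]; see also [17]. Let $S_j$ be surfaces with a fixed planar polygonal boundary $\Gamma$, smooth away from its vertices, with locally bounded areas and with constant mean curvatures tending to zero. Then:

- A subsequence converges to an integral varifold $V$, stationary off $\Gamma$. The $S_j$ accumulate only on $\Gamma$ and on the support of $V$.
- If $V$ lies in the plane of $\Gamma$, its multiplicity is constant on each side of $\Gamma$. The two values differ by at most one, because $|n|=1$ in (4).
- If these values are one and zero, then on compact sets avoiding the vertices the $S_j$ are eventually graphs over the side of multiplicity one. They converge in $C^{1,\gamma}$ up to the edges, and hence smoothly by Schauder estimates.

**Tangent plane at the vertex.** We first control the area. Apply (4) with $Y=X$ to the part of $S$ in $\rho_1<|X|<\rho_2$. The edges contribute nothing, since $X\cdot n=0$ on them. Thus
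$$\int(2-\kappa X\cdot N)=F(\rho_2)-F(\rho_1),\qquad F(\rho)=\int_{S\cap\{|X|=\rho\}}|X^T|\ge0,$$
where $T$ denotes the tangential part. Letting $\rho_1\to0$ with $\kappa\rho_2<1$ shows that the area $\mathcal A(\rho)$ of $S\cap\{|X|<\rho\}$ is finite.

The coarea formula gives $F\le\rho\mathcal A'$, so $F(\rho_1)\to0$ along a sequence. The identity therefore holds in full balls, which is all that the proof of the monotonicity formula requires [17]. Hence $e^{\kappa\rho}\mathcal A(\rho)/\rho^2$ is nondecreasing. For any $\rho_j\to0$, a subsequence of $S_j=S/\rho_j$ converges to a cone $V$. This argument also applies at convex vertices.

Next, take a small disc whose closure lies in $\Omega$, and raise a spherical cap over it, starting from the flat disc. By the touching principle the cap cannot reach $S$ while its mean curvature is less than $\kappa$. So $D$ contains the cap of mean curvature $\kappa/2$. By approximation the same holds for discs in $\Omega$ that touch $\partial\Omega$.

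Since $\alpha>\pi$, each point of $W$ lies in an open half-plane contained in $W$ and bounded by a line through the origin. Choose a disc in this half-plane tangent to that line at the origin. Under magnification its cap becomes a solid wedge of positive angle. Therefore each point of $W$ is the center of a half-ball that lies in $D_j=D/\rho_j$ for large $j$, and the support of $V$ misses $W$.

Now choose a horizontal unit vector $e$ with both $e$ and $-e$ in $W$. The edges lie on one side of the axis through $e$. Let $\vartheta\in[0,\pi]$ be the angle about this axis, measured from that side. Let $J=\pm e\times X$ be the rotation field for which $\nabla\vartheta=J/|J|^2$. Take
$$Y=\chi(|X|)\,\vartheta J,$$
with $\chi\ge0$ smooth and compactly supported in $(0,\infty)$. This field vanishes on the edges and is smooth near the support of $V$.

On a cone $X$ is tangent, while $X\cdot J=0$ and $\operatorname{div}_VJ=0$. The limit of (4) therefore reads
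$$\int\chi\,\frac{|J^T|^2}{|J|^2}\,dV=0 .$$
So $e\times X$ is normal to $V$ almost everywhere. The same holds for a second such vector $e'$, not parallel to $e$. But
$$(e\times X)\times(e'\times X)=[X\cdot(e\times e')]\,X$$
vanishes only for $z=0$. Thus $V$ lies in the substrate. Its multiplicity is zero on $W$, and so is at most one on $W'$.

It follows that every compact connected subset of $\{z>0\}$ eventually misses $S_j$. Joining it to one of the solid wedges shows that it eventually lies in $D_j$. Points just above $W'$ are not in $D_j$, so $S_j$ crosses every vertical unit segment over a given compact part of $W'$. The multiplicity on $W'$ is therefore exactly one.

This holds for every sequence $\rho_j$. By Allard's theorems, $S$ is near the vertex the graph of a function $u>0$ over $W'$, with the liquid *above* it. The function vanishes on the edges, and $u/r+|\nabla u|\to0$ as $r\to0$. In particular the contact angle tends to $\pi$. The equation for $u$ is
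$$\nabla^2u-\frac{u_iu_ju_{ij}}{1+|\nabla u|^2}=\kappa\sqrt{1+|\nabla u|^2}.\tag{5}$$
Its source has the opposite sign to that for a drop lying under its surface.

**The critical angle.** Fix $1<\gamma<\min(\nu,2)$ and $\gamma<\gamma'<\nu$. The function $r^\gamma\cos\gamma'\psi$ is at least $cr^\gamma$ on $W'$, and its Laplacian is at most $-cr^{\gamma-2}$. Regard the left side of (5) as a linear operator on $u_{ij}$. Its coefficients tend to those of the Laplacian, so this function is a supersolution for small $r$, while $u$ is a subsolution.

The maximum principle gives $u=O(r^\gamma)$. Schauder estimates on rescaled annular sectors then give $\nabla^ju=O(r^{\gamma-j})$. Hence
$$\nabla^2u=\kappa+O(r^{3\gamma-4}).\tag{6}$$

Suppose that $\alpha\ge3\pi/2$, that is, $\nu\ge2$. Taking $\gamma>4/3$ gives $\nabla^2u\ge\kappa/2$ for $r\le r_0$. The positive function $I(r)=\int_{-\beta/2}^{\beta/2} u\cos\nu\psi\,d\psi$ then satisfies
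$$\left(r^{2\nu+1}(r^{-\nu}I)'\right)'=r^{\nu+1}\int_{-\beta/2}^{\beta/2}\nabla^2u\,\cos\nu\psi\,d\psi\ge c\,r^{\nu+1}.$$
The quantity differentiated on the left tends to zero at the vertex. Thus $(r^{-\nu}I)'\ge cr^{1-\nu}$, and
$$r^{-\nu}I(r)\le r_0^{-\nu}I(r_0)-c\int_r^{r_0}s^{1-\nu}\,ds\longrightarrow-\infty\qquad(r\to0).$$
This contradicts $I>0$. The surface would have to pass through the substrate, so no pinned drop exists.

**Leading asymptotic and first correction.** Now let $1<\nu<2$. We need one linear fact. Suppose that $f$ is continuous near the vertex, vanishes on the edges of $W'$, and has $\nabla^2f=O(r^{m-2})$ with $\nu<m<2\nu$. Then
$$f=\text{const}\cdot r^\nu\cos\nu\psi+O(r^{m'})\qquad\text{for every }m'<m.$$
Indeed, the variable $\zeta=(re^{i\psi})^\nu$ flattens the corner, and the Laplacian of $f$ in this variable is $O(|\zeta|^{m/\nu-2})$. Boundary $W^{2,p}$ estimates make its gradient Hölder continuous with any exponent below $m/\nu-1$. Taylor's formula at $\zeta=0$ gives the claim.

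Apply this to (6) with $\gamma$ close to $\nu$. We obtain $u=Cr^\nu\cos\nu\psi+O(r^{\nu+\delta})$ for some $\delta>0$, and Schauder estimates allow the remainder to be differentiated. Positivity gives $C\ge0$. Substitution in (5) yields, with a smaller $\delta$,
$$\nabla^2u=\kappa+C^3\nu^3(\nu-1)\,r^{3\nu-4}\cos\nu\psi+O(r^{\mu-2+\delta}).$$

The second and third terms of (1) vanish on the edges. Their Laplacians are the two explicit terms here, since $(3\nu-2)^2-\nu^2=4(\nu-1)(2\nu-1)$. Subtract them and apply the linear fact again, which is possible because $\nu<\mu<2\nu$. This gives (1) and proves statement 1.

**Existence below the critical angle.** Suppose that all angles are less than $3\pi/2$. We first build a barrier that keeps the liquid off the dry substrate. Let $\varrho$ be the distance to $\Omega$, and let $\mathcal O=\{0<\varrho<\varrho_0\}$ be a thin exterior collar.

Away from the reentrant vertices put $v=\varrho+\varrho^2$. This function is locally convex, with $\nabla^2v\ge2$. Near each reentrant vertex put
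$$v=r^\nu\cos\nu\psi+r^\mu\left(1-\frac{\cos\mu\psi}{\cos(\mu\beta/2)}\right).$$
The second term is nonnegative, because $\pi/2<\mu\beta/2<\pi$. Here $\nabla^2v=\mu^2r^{\mu-2}$, while $v_iv_jv_{ij}=O(r^{3\nu-4})=O(r^{\mu-2})$.

Join the two definitions along the adjacent edges with a cutoff that depends only on the coordinate along the edge. On the edge both functions vanish and have positive first and second normal derivatives. The same is then true of the interpolant. For small $\varrho_0$ we therefore have, almost everywhere in $\mathcal O$,
$$v>0,\qquad |\nabla v|\le c,\qquad \nabla^2v\ge1/c,\qquad |v_iv_jv_{ij}|\le c\,\nabla^2v .$$
After $v$ is multiplied by a small constant, the cubic term in its mean curvature is dominated by the linear one. The downward normal field of its graph then satisfies
$$\operatorname{div}\xi\ge\kappa_0>0,\qquad \xi=\frac{(\nabla v,-1)}{\sqrt{1+|\nabla v|^2}} .$$

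Choose $z_0>0$ below the minimum of $v$ on $\{\varrho=\varrho_0\}$, and let $Q=(\overline\Omega\cup\mathcal O)\times(0,z_0)$. Among sets $E\subset Q$ of finite perimeter, minimize
$$\mathcal E(E)=\operatorname{Per}(E;\{z>0\})+\operatorname{Area}(E_0\,\triangle\,\Omega)-\kappa\operatorname{Vol}(E),\tag{7}$$
where $E_0$ is the trace of $E$ on the substrate. Up to a constant, the first two terms are the perimeter of $E\cup(\Omega\times(-1,0))$. A minimizer $D$ therefore exists by compactness and lower semicontinuity [18]. Three comparisons locate it.

(a) Remove the part $G$ of $D$ below the graph of $v$, and apply the divergence theorem to $\xi$ on $G$. The field is bounded, and locally Lipschitz off the vertical lines through the vertices, which can be excised by thin cylinders. The flux entering through the newly exposed piece of the graph equals its area. The remaining flux passes through surfaces that were counted in (7) before the removal, and is at most their area. So $\mathcal E$ falls by at least $(\kappa_0-\kappa)\operatorname{Vol}(G)$. For $\kappa<\kappa_0$, the set $G$ must be null.

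(b) Fix a shallow spherical cap of height less than $z_0$, over a disc containing the closed base of $Q$. Repeat the argument with the upward normal field of its vertical translates. It shows that $D$ lies under this cap once $\kappa$ is less than the cap's mean curvature.

(c) Take a solid cap of mean curvature $\kappa/2$ over a small disc in $\Omega$, and add to $D$ the missing part $G$ of that cap. The same computation shows that the area terms rise by at most $(\kappa/2)\operatorname{Vol}(G)$. The last term of (7) falls by $\kappa\operatorname{Vol}(G)$. So $D$ contains all such caps.

By (a) and (b), $D$ stays away from the sides and top of $Q$. It is thus a free local minimizer in $z>0$, and its surface there is smooth and embedded, with mean curvature $\kappa$ [18]. By (a) and (c), it wets exactly $\Omega$ and its contact line is $\partial\Omega$. Smoothness up to the edges is shown in the Appendix. This proves statement 2.

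**Horizontal solution.** Consider now any bounded family of pinned drops with $\kappa\to0$. Lower onto the drop an upper hemisphere of mean curvature $2\kappa$, centered on the $z$-axis. By the touching principle, first contact occurs at $z=0$. The height of the drop is therefore $O(\kappa)$.

Formula (4) with $Y=X$ bounds the total area; the vertices contribute nothing because $\mathcal A(\rho)=O(\rho^2)$. Any limit varifold is planar and has compact support, so its multiplicity outside $\Omega$ is zero. Inside it is one, since $S$ crosses every vertical line over $\Omega$.

Thus, away from the vertices, the drop is the region under a graph that tends smoothly to zero. Its height divided by $\kappa$ is bounded. By Schauder estimates this ratio converges, in $C^1$ up to the edges, to the unique bounded solution of
$$\nabla^2w=-1\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial\Omega .$$

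In the variable $\zeta=(re^{i\phi})^a$, the function $w$ is positive and superharmonic, with bounded Laplacian. It is therefore $C^1$ up to $\zeta=0$, and Hopf's lemma gives
$$w=Kr^a\cos a\phi\,\bigl(1+o(1)\bigr),\qquad K>0,\tag{8}$$
uniformly in $\phi$ as $r\to0$. The slope of $\kappa w$ becomes of order one at $r\sim\ell$, where a different description is needed.

**Inner solution.** Put $k=\alpha/\pi-1\in(0,\tfrac12)$, so that $a=1/(1+k)$ and $\nu=1/(1-k)$. For $\omega=se^{it}$ with $s>0$ and $|t|<\pi/2$, define a surface $\Sigma$ by
$$x+iy=\tfrac12\left(a\,\omega^{1+k}-\nu\,\overline\omega^{\,1-k}\right),\qquad z=\operatorname{Re}\omega .\tag{9}$$
With $\tau=k\ln s$, its derivatives along $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$ are $(e^{ikt}\sinh\tau,\,1)$ and $(ie^{ikt}\cosh\tau,\,0)$. The map is harmonic and conformal, so $\Sigma$ is minimal. The lines $t=\pm\pi/2$ map onto the edges $\phi=\pm\alpha/2$.

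The unit normal and the support function are
$$N=\left(-\frac{e^{ikt}}{\cosh\tau},\ \tanh\tau\right),\qquad p=X\cdot N=kz\,\frac{as^k+\nu s^{-k}}{s^k+s^{-k}}>0 .\tag{10}$$

To find the two ends, write (9) as
$$re^{i\phi}=\tfrac a2\,\omega^{1+k}\left(1-\tfrac\nu a s^{-2k}e^{-2it}\right),\qquad re^{i\psi}=\tfrac\nu2\,\omega^{1-k}\left(1-\tfrac a\nu s^{2k}e^{-2it}\right).$$
Raise these to the powers $a$ and $\nu$, and take real parts. The imaginary parts of the brackets carry a factor $\sin2t=O(\cos t)$. So, uniformly up to the edges,
$$z=(2/a)^a\,r^a\cos a\phi\,\bigl(1+O(s^{-2k})\bigr)\qquad(s\to\infty),\tag{11}$$
$$z=(2/\nu)^\nu\,r^\nu\cos\nu\psi\,\bigl(1+O(s^{2k})\bigr)\qquad(s\to0).\tag{12}$$
Thus $\Sigma$ lies over $W$ far from the vertex and over $W'$ close to it.

Since $p>0$, radial projection of $\Sigma$ to the open upper hemisphere is a local diffeomorphism. It is proper, because $z/|X|\to0$ whenever $\omega$ leaves compact subsets of the half-plane. Hence it is a diffeomorphism, and the dilates $\lambda\Sigma$ foliate $\{z>0\}$.

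Let $\Lambda(X)$ be the value of $\lambda$ for which $X\in\lambda\Sigma$. Its gradient is a positive multiple of $N$, so by (10) *$\Lambda$ decreases as $x$ increases*. If $X$ approaches a point of $W$, its direction forces $s\to\infty$, and so $\Lambda\to0$. If it approaches a point of $W'$, then $s\to0$ and $\Lambda\to\infty$.

**Matching.** Definition (2) says that $(2/a)^a\ell^{1-a}=\kappa K$, so the far field of $\ell\Sigma$ agrees with $\kappa w$ near the vertex. We now show that for every $\eta\in(0,1)$ there is $\rho>0$ such that, for all small $\kappa$,
$$\{\Lambda<(1-\eta)\ell\}\ \subset\ D\ \subset\ \{\Lambda\le(1+\eta)^2\ell\}\qquad\text{within the cylinder } r\le\rho .\tag{13}$$
The drop is thus trapped between two nearby dilates of $\Sigma$ at all distances from $0$ to $\rho$.

Choose $\rho$ small and then $\kappa$ small. By (8), (11) and the $C^1$ convergence above, the surfaces $(1\pm\eta)\ell\Sigma$ cut the wall $r=\rho$ respectively above and below $S$. On this wall, therefore, $\Lambda\le(1+\eta)\ell$ in $\overline D$, and $\Lambda\ge(1-\eta)\ell$ outside $D$.

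For the first inclusion, let $e_x$ be the unit vector along $x$ and take $\delta>0$. Minimize $\Lambda(X-\delta e_x)$ over the gas region $\{z>0,\ r\le\rho\}\setminus D$. This function tends to infinity as $z\to\infty$. It also does so as $z\to0$, because $\overline{W'}-\delta e_x\subset W'$. So the minimum is attained.

At a minimum with $r<\rho$, a minimal surface would touch $S$ from inside the liquid. This is impossible since $\kappa>0$. The minimum is thus on the wall, where $\Lambda(X-\delta e_x)\ge\Lambda(X)\ge(1-\eta)\ell$. Letting $\delta\to0$ gives the first inclusion.

The second inclusion needs a barrier of mean curvature greater than $\kappa$. The Appendix constructs a smooth function $q>0$ on $\{z>0\}$, constant along rays, with two properties. First,
$$q\le c\left[(|X|/\Lambda)^{2-a}+(|X|/\Lambda)^{2-\nu}\right].\tag{14}$$
Second, there is $\eta_0>0$ such that the sublevel sets of
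$$\Phi=\Lambda+\kappa\Lambda^2q$$
have boundaries of mean curvature greater than $\kappa$ wherever $\kappa\Lambda q\le\eta_0$. We may assume $\eta\le\eta_0$. The function $\Phi$ has positive radial derivative, and by (14) it extends continuously by zero to $W$.

Fix a unit of length. Since $\kappa$ is proportional to $\ell^{1-a}$, for $|X|\le3\rho$ and $\Lambda\le1$ we obtain from (14)
$$\kappa\Lambda^2q\le c\left(\rho^{2-a}\ell^{1-a}\Lambda^a+\kappa\Lambda^\nu\right)\le\eta\max(\Lambda,\ell),$$
provided $\rho$ and $\kappa$ were chosen small enough. Within $|X|\le3\rho$, therefore,
$$(1+\eta)^2\ell<\Phi\le1\quad\Longrightarrow\quad\Lambda>(1+\eta)\ell\ \text{ and }\ \kappa\Lambda q\le\eta .\tag{15}$$

For $0<\delta\le\rho$, let $M(\delta)$ be the maximum of $\Phi(X+\delta e_x)$ on $\overline D\cap\{r\le\rho\}$. It is finite and continuous in $\delta$, because $\overline W+\delta e_x\subset W$.

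Suppose that $(1+\eta)^2\ell<M(\delta)\le1$. The maximum is not at $z=0$, where the function vanishes. By (15) it is not on the wall, where $\Lambda(X+\delta e_x)\le\Lambda(X)\le(1+\eta)\ell$. So $D$ touches from inside a surface of mean curvature greater than $\kappa$, which contradicts the touching principle.

Thus $M$ omits the interval $((1+\eta)^2\ell,\,1]$. For small $\kappa$ this interval is nonempty, and $M(\rho)<1$ because the height of the drop tends to zero. By continuity $M(\delta)\le(1+\eta)^2\ell$ for every $\delta$. Letting $\delta\to0$ and using $\Lambda\le\Phi$ proves (13).

Finally, let $r\to0$ in (13) at fixed $\kappa$, and compare (1) with (12). Since $\eta$ is arbitrary,
$$C=(2/\nu)^\nu\,\ell^{1-\nu}\bigl(1+o(1)\bigr)\qquad(\kappa\to0).$$
Hence $C^\beta\sim(2\beta/\pi)^\pi\ell^{\beta-\pi}$, while $(\kappa K)^\alpha=(2\alpha/\pi)^\pi\ell^{\alpha-\pi}$. The powers of $\ell$ cancel in the product because $\alpha+\beta=2\pi$. This gives (3) and proves statement 3.

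## 3 Discussion

**Curvature.** When $C>0$, the principal curvatures near the vertex are $\pm C\nu(\nu-1)r^{\nu-2}$ to leading order. Together with the results of [1] for convex corners, this gives the following picture.

| Opening angle | Contact angle at the vertex | Principal curvatures |
|---|---|---|
| $\alpha<\pi/2$ [1] | $0$ | bounded |
| $\alpha=\pi/2$ [1] | $0$ | of order $\ln(1/r)$ |
| $\pi/2<\alpha<\pi$ [1] | $0$ | of order $r^{\pi/\alpha-2}$ |
| $\pi<\alpha<3\pi/2$ | $\pi$ | of order $r^{\pi/\beta-2}$ if $C>0$ |
| $\alpha\ge3\pi/2$ | no pinned drop | — |

The exponents are symmetric under the exchange of liquid and gas, but the exchange reverses the sign of the pressure. In an acute wedge the pressure term dominates. It lifts the surface off a wet wedge, and it would push the surface through a dry one. This is why $\pi/2$ marks a change of shape and $3\pi/2$ a limit of existence.

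The amplitudes behave very differently on the two scales. The outer amplitude $\kappa K$ vanishes with the pressure, whereas (3) gives $C\propto\kappa^{-\alpha/\beta}$. Flattening the drop makes the singularity at the vertex stronger and confines it to a smaller region. The sublinear growth guessed in [1] does occur, with exponent $\pi/\alpha$, but only for $\ell\ll r\ll\operatorname{diam}\Omega$, where the slope is still small.

We have shown that $C>0$ for nearly flat drops. We have not decided whether $C$ can vanish for larger ones, nor addressed uniqueness.

**Experimental realizations.** By (13), the contact angle $\theta$ of the drop lies between those of two nearby dilates of $\Sigma$. As $\kappa\to0$, equations (9) and (10) give its profile along each edge in parametric form:
$$\frac r\ell=\frac12\left(\frac\pi\alpha\,s^{\alpha/\pi}+\frac\pi\beta\,s^{\beta/\pi}\right),\qquad\cot\frac\theta2=s^{\alpha/\pi-1}.\tag{16}$$
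The overhang begins at $r=\pi^2\ell/(\alpha\beta)$, where $\theta=90^\circ$. This distance depends steeply on pressure; for $\alpha=225^\circ$ it is proportional to $\kappa^5$. An observation would probably need a fairly full drop and very strong pinning.

A substrate whose contact angle cannot exceed some $\theta_{\max}<\pi$ cannot keep a drop pinned at any reentrant vertex, by statement 1. We expect the contact line to round off on the scale at which (16) reaches $\theta_{\max}$, but have not proved this.

The proof of statement 1 is local. It holds unchanged if $\kappa$ is a smooth function of position that is positive at the vertex, with that value used in (1). Gravity therefore does not remove the obstruction at $270^\circ$ as long as the excess pressure there is positive. The obstruction does rely on the substrate, and says nothing against a soap film on a wire frame, which is free to cross the plane of the frame.

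## Appendix

**Regularity along the edges.** Let $D$ be the minimizer of (7), and place the origin at an interior point of an edge. Let $\vartheta$ be the angle about the edge, measured from the wet side. The barrier $v$ has positive slope there, so by (a) the set $D$ lies locally in a wedge $0<\vartheta<\vartheta_2$ with $\vartheta_2<\pi$.

In a small ball of radius $\rho$, compare $D$ with two competitors: one with the ball emptied, and one with the wedge filled inside the ball. Each creates a half-disc of area $\pi\rho^2/2$. On the sphere they create complementary parts of a lune of area $2\vartheta_2\rho^2$. Averaging the two inequalities gives
$$\mathcal A(\rho)\le(\pi/2+\vartheta_2)\,\rho^2+O(\rho^3).\tag{17}$$
This holds uniformly about nearby points of the edge, so no area concentrates on the edge under magnification.

Radial deformations preserve the substrate and, locally, $\Omega$. The monotonicity formula therefore holds, and limits of magnifications are cones. By (a) and (c), their free surfaces lie in $\vartheta_1\le\vartheta\le\vartheta_2$ for some $\vartheta_1>0$. The compactness and regularity theorems for almost minimizers of perimeter [18] show that in $z>0$ such a limit is a smooth minimal boundary of multiplicity one.

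Its trace on the open hemisphere consists of great semicircles. The wedge condition forces their ends to lie on the edge, so the limit is a union of half-planes bounded by the edge. Their number is odd, since liquid and gas alternate, with liquid near $\vartheta=0$ and gas near $\vartheta=\pi$. By (17) the number is less than three. There is thus exactly one, and the area density of $S$ at the origin is $1/2$.

Allard's boundary theorem [16] states that an integral varifold with bounded mean curvature off a smooth curve, and with density $1/2$ at a point of the curve, is near that point a $C^{1,\gamma}$ surface bounded by the curve. Schauder estimates then give smoothness up to the edge.

**The function $q$.** In the coordinates $(\ln s,t)$, the metric of $\Sigma$ is $d^2$ times the Euclidean one, where $d=s\cosh\tau$. Write $\asymp$ for equality up to factors bounded above and below in terms of $\alpha$. From (9) and (10),
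$$|X|\asymp d,\qquad p\asymp s\cos t,\qquad |A|=\sqrt2\,ks/d^2,$$
where $A$ is the second fundamental form. The Jacobi operator is
$$L=d^{-2}\left(\partial_{\ln s}^2+\partial_t^2\right)+|A|^2 ,$$
and $Lp=0$ because dilations preserve minimality.

Put $b=2-2k$. The condition $\alpha<3\pi/2$ gives $1<b<2$. Define
$$m=s^{2+2k}+s^{2-2k},\qquad g=\frac1{b^2}\left(1-\frac{\cos bt}{\cos(b\pi/2)}\right),\qquad q=\frac{mg}{p},$$
and extend $q$ to be constant along rays.

The function $g$ is positive for $|t|<\pi/2$, has simple zeros at the ends, and satisfies $g''+b^2g=1$. Since $\partial_{\ln s}^2m\ge b^2m$,
$$L(pq)\ge m/d^2\ge2 .\tag{18}$$
The ratio $g/\cos t$ is smooth and positive on the closed interval. So $q\asymp d^2/s$, and the first two derivatives of $q$ in $(\ln s,t)$ are $O(q)$. Also $s\asymp d^a$ for $s\ge1$ and $s\asymp d^\nu$ for $s\le1$. At a general point of the half-space $d\asymp|X|/\Lambda$, and (14) follows.

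The level surface $\Phi=\lambda$ is $\lambda$ times the surface $\widetilde X=X/h$, with $X\in\Sigma$, where
$$h(h-1)=\varepsilon q,\qquad\varepsilon=\kappa\lambda,\qquad h-1=\kappa\Lambda q .$$
Where $\kappa\Lambda q$ is small, $h-1=\varepsilon q+O(\varepsilon^2q^2)$, and this may be differentiated twice in $(\ln s,t)$. Using covariant derivatives on $\Sigma$ in an orthonormal frame, the quantities $h-1$, $|X||\nabla h|$ and $d^2h_{ij}$ are then all $O(\varepsilon q)$.

The vector $\widetilde N=(h-X\cdot\nabla h)N+p\nabla h$ is normal to the new surface. It points toward increasing $\Phi$, since $\widetilde N\cdot\widetilde X=p>0$. Differentiating $X=h\widetilde X$ twice gives the fundamental forms
$$\widetilde g_{ij}=\frac1{h^2}\left(X_i-\frac{h_i}hX\right)\cdot\left(X_j-\frac{h_j}hX\right),\qquad\widetilde A_{ij}=\frac{(h-X\cdot\nabla h)A_{ij}+p\,h_{ij}}{h\,|\widetilde N|}.$$
The mean curvature $\widetilde g^{ij}\widetilde A_{ij}$ is therefore linear in $A_{ij}$ and $p\,h_{ij}$, with coefficients that are smooth functions of $h-1$ and $X\otimes\nabla h$.

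Its zeroth-order term is $\operatorname{tr}A=0$. Since $\nabla p=AX^T$ and $Lp=0$, its first-order term is
$$p\,h_{ii}+2\nabla p\cdot\nabla h=L\bigl(p(h-1)\bigr).$$
The remaining terms, and the error made in replacing $h-1$ by $\varepsilon q$, are $O(\varepsilon^2q^2s/d^2)=O(\varepsilon^2q)$.

By (18), the mean curvature is at least $\varepsilon(2-c\,\varepsilon q)$. This exceeds $\varepsilon$ when $\kappa\Lambda q\le\eta_0$, for some $\eta_0$ depending only on $\alpha$. Dilation by $\lambda$ gives a mean curvature greater than $\varepsilon/\lambda=\kappa$, as required.
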